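\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\ul{{\rm ul}}
\def\loc{{\rm loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gradient formula for equations with Sobolev drift]
{Gradient formula for L\'evy driven equations with Sobolev drift
under a dimension-free balance condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transition operators $(P_t)$ of the equation
$$
\d X=b(X)\d t+\sigma(X_-)\d Z,\qquad X(0)=x\in\R^d,
$$
where the coordinates of $Z$ are independent L\'evy processes of order at
least $\alpha$, and $b\in W^{\beta,p}$ is either bounded and continuous or
has divergence bounded from below. We prove the formula
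$$
\nabla P_tf(x)=\E_x\,f(X(t))Y(t,x),\qquad f\in B_b(\R^d),
$$
for almost all $x$. For $\alpha\le 1$ we need only $\alpha+\beta-1/p>1$, in
every dimension, instead of the scaling condition $\alpha+\beta-d/p>1$. The
function $\E_x|Y(t,x)|$ is of order $t^{-1/\alpha}$ in $L^q_\loc$, where
$q=(\alpha+\beta-1)p$. For cylindrical $\alpha$-stable noise with $\alpha<1$
the threshold is optimal, and so is the exponent $q$ whenever $q<d$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the stochastic differential equation
\begin{equation}\label{SDE}
\d X(t)=b(X(t))\d t+\sigma(X(t-))\d Z(t),\qquad X(0)=x\in\R^d,
\end{equation}
and its transition operators $P_tf(x)=\E_xf(X(t))$. The coordinates
$Z_1,\dots,Z_d$ of the noise are independent pure jump L\'evy processes with
L\'evy measures $m_1,\dots,m_d$, the jumps smaller than $1$ being
compensated. For a L\'evy measure $m$ on $\R$ and a vector $e\in\R^d$ put
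$$
A[m,e]u(x)=\int_\R\big(u(x+ze)-u(x)-1_{\{|z|<1\}}z\,e\cdot\nabla u(x)\big)
m(\d z).
$$
If $\sigma_j$ is the $j$-th column of $\sigma$, the generator of \eqref{SDE} is
$$
\mathcal Lu=b\cdot\nabla u+\mathcal A_0u,\qquad
\mathcal A_0u(x)=\sum_{j=1}^dA[m_j,\sigma_j(x)]u(x).
$$
We ask how rough $b$ may be for the Bismut--Elworthy--Li formula
\begin{equation}\label{BEL}
\nabla P_tf(x)=\E_x\,f(X(t))Y(t,x),\qquad f\in B_b(\R^d),
\end{equation}
to hold with an integrable weight $Y$ common to all $f$.

For diffusions \eqref{BEL} comes from \cite{Bismut,EL}. L\'evy measures with
a density and subordinated Brownian motions are treated in
\cite{Takeuchi,WXZ,Zhang1}. For independent coordinates, Kulik, Peszat and
Priola \cite{KPP} obtained \eqref{BEL} when $\sigma=I$, $b\in C^2$ and the
$m_j$ have $C^1$ densities near the origin. In the cylindrical
$\alpha$-stable case they found the rate $t^{-1/\alpha}$ for all
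$\alpha\in(0,2)$. Their paper is our starting point; see \cite{DZ,HZhang} for
later work. This approach differentiates the solution with respect to the
initial point and to the noise.

For irregular drifts the difficult range is $\alpha\le1$, where $b\cdot\nabla$
is not a lower order term. For stable-like noise and $b\in C^\beta$, weak
uniqueness and Schauder or gradient estimates have been obtained under the
\emph{balance condition} $\alpha+\beta>1$, see
\cite{Silvestre,Kulik,CMP,CZZ}. Multiplicative cylindrical noise is studied
also in \cite{CHZ,KRS,KKR}. By the example of Tanaka, Tsuchiya and Watanabe
\cite{TTW}, uniqueness may fail when $\alpha+\beta<1$. Through the Sobolev
embedding this theory reaches $b\in W^{\beta,p}$ if
\begin{equation}\label{scaling}
\alpha+\beta-\frac dp>1 .
\end{equation}
Below this threshold the drift may dominate the noise on small scales. If
$\beta=1$ and $\dv b$ is controlled, the equation can still be solved for
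almost all $x$ by the DiPerna--Lions theory \cite{DL,Figalli,Zhang2}. This
does not give \eqref{BEL}. Flows of Sobolev vector fields need not have any
Sobolev regularity \cite{ACM}, and the energy inequality gives $P_tf$ only
$\alpha/2$ derivatives.

We show that \eqref{scaling} is not the threshold for the gradient formula,
once the formula is read for almost all $x$. For $\alpha\le1$ it suffices
that
\begin{equation}\label{balance}
\alpha+\beta-\frac 1p>1,
\end{equation}
whatever the dimension. Moreover, with $q=(\alpha+\beta-1)p$,
\begin{equation}\label{intro}
\sup_{a\in\R^d}\Big(\int_{B(a,1)}\big(\E_x|Y(t,x)|\big)^q\d x\Big)^{1/q}
\le Ct^{-1/\alpha},\qquad t\in(0,1].
\end{equation}
For instance, $b\in W^{1,p}$ with $p>1/\alpha$ gives
$\nabla P_tf\in L^{\alpha p}_\loc$. The constant does not involve any bound on
$\dv b$. For additive noise the only assumption on the $m_j$ is a lower bound
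on the small jumps, so they may be atomic and of different orders. For
$\alpha<1$ we prove that neither the threshold in \eqref{balance} nor, when
$q<d$, the exponent in \eqref{intro} can be improved. The examples also show
that the gradient formula can hold without the strong Feller property.

\section{Main result}

Write $\|F\|_{\gamma,\ul}=\sup_a\|F\|_{L^\gamma(B(a,1))}$, and let
$L^\gamma_\ul$ be the corresponding space. We use the following hypotheses.
\begin{itemize}
\item[(i)] There are $\alpha\in(0,2)$ and $c_0>0$ such that
$$
\int_{\{|z|\le r\}}z^2m_j(\d z)\ge c_0r^{2-\alpha},\qquad
r\in(0,1],\quad j=1,\dots,d.
$$
\item[(ii)] The operator norms of $\sigma(x)$ and $\sigma(x)^{-1}$ are at most
$\Lambda$. Either $\sigma$ is constant, or it is Lipschitz with a constant
$\ell>0$ and, for all $j$,
$$
\int_\R|z|\,m_j(\d z)<\infty,\qquad m_j\{|z|>1/(2\ell)\}=0 .
$$
\item[(iii)] There are $\beta\in(0,1]$, $p\in(1,\infty)$ and $g\in L^p_\ul$
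such that, for $x,y$ outside a null set,
$$
|b(x)|\le g(x),\qquad |b(x)-b(y)|\le|x-y|^\beta\big(g(x)+g(y)\big).
$$
\end{itemize}
Throughout the paper
$$
\kappa=\alpha+\beta-1,\qquad q=\kappa p .
$$

A \emph{family of solutions} is a Borel family $(\P_x)_{x\in\R^d}$ of
probability measures on the Skorokhod space such that, for almost every $x$,
$\P_x$ is the law of a weak solution of \eqref{SDE}. Equivalently, $\P_x$
solves the local martingale problem for $\mathcal L$, see
\cite[Theorems II.2.42 and III.2.26]{JS}. The family is \emph{regular} if for
each $T$ there is $C_T$ with $\int P_tf\,\d x\le C_T\int f\,\d x$ for all
$t\le T$ and Borel $f\ge0$.

\begin{theorem}\label{T1}
Assume {\rm (i)--(iii)} with $q>\max(1,\alpha)$, and one of the conditions:
\begin{itemize}
\item[(a)] $b$ is bounded and continuous;
\item[(b)] $b\in L^\infty+L^p$, and $\dv b\ge-c_1$ in the sense of
distributions for some constant $c_1$.
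\end{itemize}
Then there is a family of solutions, regular in case {\rm (b)}, with the
following property. For every $t>0$ there is a Borel map
$y_t\colon\R^d\times\R^d\to\R^d$ such that, with $Y(t,x)=y_t(x,X(t))$, for
every $f\in B_b(\R^d)$ we have $P_tf\in W^{1,q}_\loc(\R^d)$ and \eqref{BEL}
holds for almost all $x$. Moreover,
\begin{equation}\label{main}
\big\|\,x\mapsto\E_x|Y(t,x)|\,\big\|_{q,\ul}\le
C\Big((t\wedge1)^{-1/\alpha}+\|g\|_{p,\ul}^{1/\kappa}\Big),
\end{equation}
where $C$ does not depend on $t$, $b$, $g$ or $c_1$.
\end{theorem}

The family is obtained by mollifying the coefficients. The next result shows
that in case (b) it is canonical. Its integrability assumption holds, in
particular, for bounded $b$.

\begin{theorem}\label{T2}
In case {\rm (b)} of Theorem \ref{T1} assume also that
$b\in L^{q/(q-1)}_\loc$. Then any two regular families of solutions coincide
for almost all $x$. Their transition operators form a semigroup on
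$L^\infty(\R^d)$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\sigma=I$ and let the $Z_j$ be symmetric $\alpha$-stable,
$\alpha\in(0,1)$. Let $\beta\in(1-\alpha,1]$ and $p\in(1,\infty)$ be such that
$q<d$, and let $\bar q\ge1$, $\bar q>q$. Then there are $t_0>0$ and a bounded
continuous $b$ satisfying {\rm (iii)} and $\dv b\ge0$ such that, for every
family of solutions,
$$
P_t1_{\{x_1>0\}}\notin W^{1,\bar q}_\loc(\R^d),\qquad t\in(0,t_0].
$$
\end{theorem}

Thus for $q<1$ the gradient need not be a locally integrable function, and
for $1<q<d$ the exponent in \eqref{main} is the best possible.

\begin{remark}
{\rm Hypothesis (iii) is Haj{\l}asz's pointwise form of Sobolev regularity
\cite{Hajlasz}. For $b\in W^{1,p}$ it holds with $g$ equal to $|b|$ plus a
multiple of the local maximal function of $|\nabla b|$. For
$b\in W^{\beta,p}$, $\beta<1$, comparison with the mean of $b$ over
$B(x,|x-y|)$ shows that one can take
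$$
g(x)=|b(x)|+C\Big(\int_{\{|h|\le2\}}
\frac{|b(x+h)-b(x)|^p}{|h|^{d+\beta p}}\,\d h\Big)^{1/p}.
$$
Bounded $\beta$-H\"older functions can be added to such drifts. Hypothesis (i)
holds for stable processes of any indices $\alpha_j\ge\alpha$, and also for
$m_j=\sum_{k\ge1}2^{k\alpha}\delta_{2^{-k}}$.}
\end{remark}

\begin{remark}
{\rm Some questions are left open. We do not treat $q=1$, and we make no
claim of optimality for $\alpha\ge1$. In case (a) we claim neither uniqueness
nor the Markov property. For non-constant $\sigma$, hypothesis (ii) admits
truncated stable processes of indices below $1$, but not heavy tails or
infinite variation. Unlike \cite{KPP}, we do not allow drifts of linear
growth.}
\end{remark}

The proof estimates the dyadic blocks of the measure-valued map
$x\mapsto P_t(x,\cdot)$. The dimension enters \eqref{scaling} through the
Sobolev embedding. We replace that embedding by interpolation with the trivial
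bound on the total mass of $P_t(x,\cdot)$. The interpolation inequality
\eqref{Oru} is a case of Oru's lemma, see \cite{BM}. A sup-norm bound
strengthens dissipation in a related way in the nonlinear maximum principle of
Constantin and Vicol \cite{CV}. Lemma \ref{L2} is a commutator estimate in the
spirit of \cite{DL}. Blockwise energy estimates are used in \cite{CMZ,CZZ},
where they rest on a Bernstein inequality for scalar functions. We need the
total variation norm. We therefore use instead a Lyapunov functional obtained
by integrating along the semigroup of the small jumps, as in Datko's theorem
\cite{Datko}.

\section{Weights and maximal functions}\label{S3}

In Sections \ref{S3}--\ref{S5} we assume (i)--(iii), $q>\max(1,\alpha)$, and
in addition $b,\sigma\in C_b^\infty$. The constants $C,c>0$ depend only on
$d,\alpha,\beta,p,c_0,\Lambda,\ell$, the measures $m_j$, and auxiliary
parameters chosen in terms of these. We write
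$\langle y\rangle=(1+|y|^2)^{1/2}$, and $K_r=r^{-d}K(\cdot/r)$ for a kernel
$K$.

Suppose that $\sigma$ is constant and $\sum_jm_j\{|z|\ge1\}>0$. Then let $\pi$
be the sum of the images of $1_{\{|z|\ge1\}}m_j$ under $z\mapsto z\sigma_j$,
normalised to have mass one. In all other cases let $\pi=\delta_0$. For
$a\in\R^d$ set
\begin{equation}\label{chi}
\chi=\chi_a=\sum_{i\ge0}2^{-i}\,\pi^{*i}*\langle\cdot-a\rangle^{-d-1}.
\end{equation}
This is a mixture of translates of one function, so, uniformly in $a$,
\begin{equation}\label{chi1}
\chi(x+y)\le C\langle y\rangle^{d+1}\chi(x),\qquad
|\nabla\chi|+|\nabla^2\chi|\le C\chi,\qquad \pi*\chi\le2\chi,
\end{equation}
\begin{equation}\label{chi2}
c\int_{B(a,1)}|F|\,\d x\le\int|F|\chi\,\d x\le C\|F\|_{1,\ul}.
\end{equation}
Let $\Xi(y)=\langle y\rangle^{-2d-2}$ and
$$
\mathcal MF=\sup_{0<r\le1}\Xi_r*|F|,\qquad
\mathcal JF(x)=\sum_j\int|z|\,|F(x+z\sigma_j(x))|\,m_j(\d z).
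$$
If $\sigma$ is constant we put $\mathcal J=0$ instead. Note that
$|F|\le C\mathcal MF$ a.e.

\begin{lemma}\label{L1}
The operators $\mathcal M$ and $\mathcal J$ are bounded on
$L^\gamma(\chi\,\d x)$ for $1<\gamma<\infty$, uniformly in $a$. Let
$0\le m_j''\le m_j$ and $\mathcal Au(x)=\sum_jA[m_j'',\sigma_j(x)]u(x)$. Then
\begin{equation}\label{acc0}
\int\chi\,\mathcal A\Phi\,\d x\le C\int\chi\,\Phi\,\d x,\qquad
0\le\Phi\in C^2_b .
\end{equation}
If $\Theta\ge0$ is a convex $C^1$ function on $\R^k$ and
$U\in C_b^2(\R^d,\R^k)$, then with the same $C$
\begin{equation}\label{acc}
\int\chi\,\Theta'(U)\cdot\mathcal AU\,\d x\le C\int\chi\,\Theta(U)\,\d x .
\end{equation}
\end{lemma}

\begin{proof}
Up to a constant, $\mathcal MF$ is at most the sum of $\Xi*|F|$ and the
Hardy--Littlewood maximal function with radii at most $1$. The first operator
is bounded by \eqref{chi1}, since $\Xi\langle\cdot\rangle^{d+1}$ is
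integrable. The second is bounded because $\chi$ is comparable to a constant
on every ball of radius $2$.

Let $\sigma$ be constant. The part of $\mathcal A$ with $|z|<1$ can be moved
onto $\chi$, and gives at most $C\chi$ by Taylor's formula and \eqref{chi1}.
The part with $|z|\ge1$ contributes at most $C\int(\pi*\chi)\Phi\,\d x$. This
proves \eqref{acc0}.

Let $\sigma$ be non-constant. The compensator in $\mathcal A$ is a bounded
Lipschitz drift, and we integrate it by parts. For $|z|\le1/(2\ell)$, the map
$x\mapsto x+z\sigma_j(x)$ is a diffeomorphism. It moves points by at most
$\Lambda|z|$, and its derivative is within $\ell|z|\le1/2$ of $I$. Hence the
image of $\chi\,\d x$ has density at most $(1+C|z|)\chi$. Integration in $z$
gives \eqref{acc0} and the boundedness of $\mathcal J$.

For smooth $\Theta$, convexity gives
$\Theta'(U)\cdot\mathcal AU\le\mathcal A(\Theta(U))$, so \eqref{acc} follows
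from \eqref{acc0}. In general we mollify $\Theta$.
\end{proof}

Let $u\in C_b^\infty(\R^d,\R^n)$. For $u$, $\nabla u$ and their convolutions,
$|\cdot|$ denotes the largest modulus of an entry. With this convention
\emph{no constant below depends on $n$}. Assume $|u|\le1$ and put
$$
N=\mathcal M|\nabla u|,\qquad G=1+\mathcal Mg .
$$
We have $|u(x-ry)-u(x)|\le Cr|y|\int_0^1|\nabla u(x-\tau ry)|\d\tau$.
Therefore, for every kernel with $|K|\le\langle\cdot\rangle^{-2d-3}$ and every
$r\le1$,
\begin{equation}\label{osc}
\int|K_r(x-w)|\,|u(w)-u(x)|\,\d w\le C\min(1,rN(x)).
\end{equation}
If $\int K=0$, this bounds $|K_r*u(x)|$. We shall use repeatedly that
$\min(1,rN)\le r^\theta N^\theta$ for $\theta\in[0,1]$.

Fix a smooth probability density $\eta$ supported in the unit ball, and write
$b^r=\eta_r*b$. By (iii), for $r\le1$,
\begin{equation}\label{br}
|b^r|\le CG,\qquad r|\nabla b^r|+|b^{r/2}-b^r|\le Cr^\beta G .
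\end{equation}

\begin{lemma}\label{L2}
Let $\theta\in(1-\beta,1]$. Uniformly for $K$ in a bounded subset of the
Schwartz space and $r\le1$,
$$
|K_r*(b\cdot\nabla u)-b^r\cdot\nabla(K_r*u)|\le
Cr^{\beta+\theta-1}\mathcal M(GN^\theta).
$$
\end{lemma}

\begin{proof}
Fix $x$ and set $h_i=2^{-i}r$. Write $b(w)-b^r(x)=\sum_{i\ge0}v_i(w)$, where
$v_0=b^r-b^r(x)$ and $v_i=b^{h_i}-b^{2h_i}$ for $i\ge1$. The expression to be
estimated is $\sum_iI_i$, where
$$
I_i=\int K_r(x-w)\,v_i(w)\cdot\nabla u(w)\,\d w .
$$
We claim that
\begin{equation}\label{vi}
|v_i(w)|+h_i|\nabla v_i(w)|\le Ch_i^\beta\langle(x-w)/r\rangle^{2d+3}G(w).
\end{equation}
Only the bound on $|v_0|$ is not contained in \eqref{br}. It follows from
$$
|v_0(w)|\le(2r+|x-w|)^\beta\big(\eta_r*g(w)+\eta_r*g(x)\big)
$$
and $\eta_r(x-\cdot)\le C\langle(x-w)/r\rangle^{2d+2}\,\Xi_r(w-\cdot)$.

Let $h=h_i$ and $u^h=\eta_h*u$. By \eqref{osc},
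$|\nabla u^h|+h^{-1}|u-u^h|\le Ch^{\theta-1}N^\theta$. Integrating by parts,
$$
I_i=\int K_r(x-w)\,v_i\cdot\nabla u^h\,\d w
-\int\dv_w\big(K_r(x-w)v_i\big)(u-u^h)\,\d w .
$$
Since $r^{-1}\le h^{-1}$, \eqref{vi} gives
$|I_i|\le Ch_i^{\beta+\theta-1}\,\Xi_r*(GN^\theta)(x)$. We can sum over $i$
because $\beta+\theta>1$.
\end{proof}

\section{Dyadic blocks of the transition kernel}\label{S4}

Fix numbers $s$ and $\rho$ with
\begin{equation}\label{s}
\max(1,\alpha)<s<\min(q,\alpha+\beta),\qquad\rho=q/s>1 .
\end{equation}
Let $\varphi$ be a real Schwartz function with $\hat\varphi=1$ on
$\{|\xi|\le1\}$ and $\hat\varphi=0$ on $\{|\xi|\ge2\}$. Put
$\psi=\varphi-\varphi_2$ and $\Psi=\nabla\psi$. Then $\hat\Psi$ is supported
in $\{1/2\le|\xi|\le2\}$, and
\begin{equation}\label{LP}
\nabla u=(\nabla\varphi)*u+\sum_rr^{-1}\Psi_r*u,\qquad u\in C_b^\infty .
\end{equation}
Here and below $r$ runs over $\{2^{-k}\colon k\ge1\}$.

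Suppose that $0\le\omega_r\le C$ and $F=(\sum_rr^{-q}\omega_r^\rho)^{1/q}$.
Then $\omega_r\le(rF)^s$. As $s>1$,
\begin{equation}\label{Oru}
\sum_rr^{-1}\omega_r\le\sum_rr^{-1}\min\big(C,(rF)^s\big)\le CF .
\end{equation}
Let $(f_i)\subset C_c^\infty$ be a sequence dense in the unit ball of
$C_0(\R^d)$. For a Markov kernel $P$ on $\R^d$ define
$$
\omega_r^P(x)=\sup_i|\Psi_r*Pf_i(x)|,\qquad
F_P=\Big(\sum_rr^{-q}(\omega_r^P)^\rho\Big)^{1/q}.
$$
Thus $\omega_r^P(x)$ is the largest total variation of a coordinate of the
vector measure $\int\Psi_r(x-w)P(w,\cdot)\,\d w$. The following a priori
estimate is the core of the paper. It is proved in Section \ref{S5}.

\begin{lemma}\label{L3}
For all $t>0$,
$$
\|F_{P_t}\|_{q,\ul}\le
C\Big((t\wedge1)^{-1/\alpha}+\|g\|_{p,\ul}^{1/\kappa}\Big).
$$
\end{lemma}

Fix $n$ and let $u(t)=(P_tf_1,\dots,P_tf_n)$. The coefficients are smooth, and
either the noise is additive or its jumps are bounded. So the derivatives of
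the solution in $x$ have all moments, uniformly in $x$ (see \cite{Kunita}).
Hence $u$ has bounded $x$-derivatives of all orders on bounded time intervals,
$|u|\le1$, and $\partial_tu=\mathcal Lu$. Now $N$ depends on $(t,x)$.

Fix $r$. By (i) we can choose $\vartheta_j\in(0,1]$ so that the measures
$m_j'=\vartheta_j1_{\{|z|\le r/(2\Lambda)\}}m_j$ satisfy
\begin{equation}\label{mprime}
\int z^2m_j'(\d z)=c_0\big(r/(2\Lambda)\big)^{2-\alpha}.
\end{equation}
Let $\mathcal A$ be as in Lemma \ref{L1} with $m_j''=m_j-m_j'$. For a matrix
$S$ with columns $S_j$ and $\|S\|\le\Lambda$, and for $\tau\ge0$, define
$$
a_S(\xi)=r^\alpha\sum_j\int\Big(1-\e^{{\rm i}z\xi\cdot S_j/r}
+{\rm i}z\xi\cdot S_j/r\Big)m_j'(\d z),\qquad
\widehat{K^{S,\tau}}=\hat\Psi\,\e^{-\tau a_S}.
$$
Then $K^{S,0}=\Psi$ and
\begin{equation}\label{tau}
\partial_\tau(K_r^{S,\tau}*u)=r^\alpha\sum_jA[m_j',S_j](K_r^{S,\tau}*u).
\end{equation}
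For $|\xi|\le3$ we have $|z\xi\cdot S_j/r|\le3/2$ on the support of $m_j'$. By
\eqref{mprime}, $a_S(\xi)$ and all its derivatives in $(\xi,S)$ are bounded on
this ball uniformly in $r$, and ${\rm Re}\,a_S(\xi)\ge c|S^*\xi|^2$ there. We
draw two conclusions.

First, for $\tau$ in a bounded interval the kernels $K^{S,\tau}$ and
$\partial_SK^{S,\tau}$ have integral zero and stay in a bounded subset of the
Schwartz space.

Second, let $\zeta$ be a smooth function supported in $\{1/4\le|\xi|\le3\}$
and equal to $1$ on the support of $\hat\Psi$. Then
$K^{S,\tau}=Q^{S,\tau}*\Psi$, where
$\widehat{Q^{S,\tau}}=\zeta\e^{-\tau a_S}$. If $\|S^{-1}\|\le\Lambda$, then
$|Q^{S,\tau}|\le C\e^{-c\tau}\Xi$ for all $\tau\ge0$. Consequently the function
$$
U_\tau(t,x)=\big(K_r^{\sigma(x),\tau}*u(t)\big)(x)
$$
satisfies $U_0=\Psi_r*u$ and, by Lemma \ref{L1},
\begin{equation}\label{decay}
\|U_\tau(t)\|_{L^\rho(\chi)}\le C\e^{-c\tau}\|U_0(t)\|_{L^\rho(\chi)} .
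\end{equation}
We fix $\tau_0$, independent of $r$, such that $C\e^{-c\tau_0}\le1/4$ in
\eqref{decay}.

\begin{lemma}\label{L4}
For $\tau\le\tau_0$ we have $|U_\tau|\le C\min(1,rN)$ and
\begin{equation}\label{eqU}
\partial_tU_\tau=r^{-\alpha}\partial_\tau U_\tau+b^r\cdot\nabla U_\tau
+\mathcal AU_\tau+R_\tau,
\end{equation}
where for every $\theta\in(1-\beta,1]$, almost everywhere,
$$
|R_\tau|\le Cr^{\beta+\theta-1}H_\theta,\qquad
H_\theta=\mathcal M(GN^\theta)+\mathcal J(N^\theta).
$$
\end{lemma}

\begin{proof}
The first bound is \eqref{osc}. Fix $x$, freeze $S=\sigma(x)$, and write
$K=K^{S,\tau}$ and $V=K_r*u$. Since $\partial_tU_\tau(x)=K_r*\mathcal Lu(x)$,
\eqref{tau} shows that \eqref{eqU} holds at $x$ with
$R_\tau=R^1+R^2+R^3$, where
\begin{align*}
R^1&=K_r*(b\cdot\nabla u)-b^r\cdot\nabla V,\\
R^2&=K_r*\mathcal A_0u-\sum_jA[m_j,S_j]V,\\
R^3&=(b^r\cdot\nabla+\mathcal A)(V-U_\tau).
\end{align*}
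Lemma \ref{L2} estimates $R^1$. If $\sigma$ is constant, then $R^2=R^3=0$.
Otherwise we show that
\begin{equation}\label{R23}
|R^2|+|R^3|\le Cr^\theta\big(GN^\theta+\mathcal J(N^\theta)\big)
\quad\text{at }x,
\end{equation}
which is enough since $\beta\le1$.

Applying \eqref{osc} to $\partial_SK^{S,\tau}$ we get
$$
|(V-U_\tau)(w)|\le C|w-x|\,r^\theta N(w)^\theta,\qquad
|\nabla(V-U_\tau)(x)|\le Cr^\theta N(x)^\theta .
$$
Together with $|b^r|\le CG$ and $\int|z|m_j(\d z)<\infty$, this bounds $R^3$.

The compensator in $\mathcal A_0$ is $v\cdot\nabla$ with $v$ bounded and
Lipschitz. Its contribution to $R^2$ is
$$
-\int\dv_w\big(K_r(x-w)(v(w)-v(x))\big)\,(u(w)-u(x))\,\d w,
$$
which is at most $Cr^\theta N(x)^\theta$ by \eqref{osc}. The rest of $R^2$ is
the sum over $j$ of the $m_j(\d z)$-integrals of
\begin{equation}\label{jump}
\int K(y)\big(u(x'-r\Gamma(y))-u(x'-ry)\big)\d y,
\end{equation}
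where
$$
x'=x+z\sigma_j(x),\qquad
\Gamma(y)=y-\frac zr\big(\sigma_j(x-ry)-\sigma_j(x)\big).
$$
Here $\Gamma(0)=0$ and $\|\nabla\Gamma-I\|\le\ell|z|\le1/2$. After a change of
variables \eqref{jump} becomes $\tilde K_r*u(x')$, with
$\tilde K=(K/\det\nabla\Gamma)\circ\Gamma^{-1}-K$. This kernel has integral
zero, and $|\tilde K|\le C|z|\langle\cdot\rangle^{-2d-3}$ by the mean value
theorem. So \eqref{osc} bounds \eqref{jump} by $C|z|r^\theta N(x')^\theta$.
This proves \eqref{R23}.
\end{proof}

\section{Proof of Lemma \ref{L3}}\label{S5}

Fix $T\in(0,1]$ and $a\in\R^d$. In this section $\|\cdot\|_\gamma$ is the
$L^\gamma$ norm for the measure
$$
\d\mu=t^{q/\alpha}\chi_a(x)\,\d t\,\d x\quad\text{on }(0,T)\times\R^d .
$$
By \eqref{s}, $s-\kappa\in(1-\beta,1)$ and $s<q$. Choose $\delta>0$ so that
$\theta_\pm=s-\kappa\pm\delta$ lie in $(1-\beta,1)$ and $s+\delta<q$. Write
$H_\pm=H_{\theta_\pm}$.

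\subsection{One block}
On $\R^{nd}$ let $\Theta(v)=\|v\|_{l^k}^\rho$, with $k\ge2$ so large that
$(nd)^{1/k}\le2$. This function is convex and $C^1$, and
$$
|v|^\rho\le\Theta(v)\le2^\rho|v|^\rho,\qquad
|\Theta'(v)\cdot v'|\le\rho\,2^\rho|v|^{\rho-1}|v'| .
$$
Multiply \eqref{eqU} by $\Theta'(U_\tau)$ and integrate with respect to $\mu$
and $\tau\in(0,\tau_0)$. By the choice of $\tau_0$,
$$
-\int_0^{\tau_0}\!\!\int\partial_\tau\Theta(U_\tau)\,\d\mu\,\d\tau
=\int\big(\Theta(U_0)-\Theta(U_{\tau_0})\big)\d\mu\ge\tfrac12\|U_0\|_\rho^\rho .
$$
Integration by parts in $t$, where the term at $t=T$ has a favourable sign,
gives
$$
-\int\partial_t\Theta(U_\tau)\,\d\mu\le
\frac q\alpha\int t^{-1}\Theta(U_\tau)\,\d\mu .
$$
Integration by parts in $x$, with \eqref{chi1}, \eqref{br} and \eqref{acc},
gives
$$
\int\Theta'(U_\tau)\cdot(b^r\cdot\nabla U_\tau+\mathcal AU_\tau)\,\d\mu
\le Cr^{\beta-1}\int G\,\Theta(U_\tau)\,\d\mu .
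$$
Altogether,
$$
r^{-\alpha}\|U_0\|_\rho^\rho\le C\int_0^{\tau_0}\!\!\int
\Big((t^{-1}+r^{\beta-1}G)|U_\tau|+|R_\tau|\Big)|U_\tau|^{\rho-1}\d\mu\,\d\tau .
$$
By Lemma \ref{L4},
$r^{\beta-1}G|U_\tau|+|R_\tau|\le Cr^{s-\alpha\pm\delta}H_\pm$ for both signs.
H\"older's inequality and \eqref{decay} now yield
\begin{equation}\label{block}
\|r^{-s}\Psi_r*u\|_\rho\le C\big\|t^{-1}r^{\alpha-s}\min(1,rN)
+\min(r^\delta H_+,r^{-\delta}H_-)\big\|_\rho .
\end{equation}

\subsection{Summation over the blocks}
Since $0<s-\alpha<1$, summing geometric series gives, pointwise,
\begin{gather*}
\sum_r\big(r^{\alpha-s}\min(1,rN)\big)^\rho\le CN^{\rho(s-\alpha)},\\
\sum_r\min(r^\delta H_+,r^{-\delta}H_-)^\rho\le C(H_+H_-)^{\rho/2}.
\end{gather*}
Let $F=(\sum_rr^{-q}|\Psi_r*u|^\rho)^{1/q}$. As $q=s\rho$, \eqref{block}
implies
$$
\|F\|_q^s\le C\|t^{-1}N^{s-\alpha}\|_\rho+C\|(H_+H_-)^{1/2}\|_\rho .
$$
The definition of $q$ enters at this point. It gives
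$1/p+\theta_\pm/q=(s\pm\delta)/q<1$. Hence, by Lemma \ref{L1}, $G\ge1$ and
H\"older's inequality,
$$
\|H_\pm\|_{q/(s\pm\delta)}\le C\|G\|_p\|N\|_q^{\theta_\pm}.
$$
Using H\"older's inequality again we arrive at
\begin{equation}\label{close}
\|F\|_q^s\le C\|t^{-1/\alpha}\|_q^\alpha\|N\|_q^{s-\alpha}
+C\|G\|_p\|N\|_q^{s-\kappa}.
\end{equation}
The right-hand side is finite because $N$ is bounded.

Put $B=\|t^{-1/\alpha}\|_q+\|G\|_p^{1/\kappa}$ and $D=B+\|F\|_q$. By
\eqref{LP} and \eqref{Oru}, $|\nabla u|\le C(1+F)$. Since $\|1\|_q\le B$,
Lemma \ref{L1} gives $\|N\|_q\le CD$. As $0<\kappa\le\alpha<s$ and $B\le D$,
\eqref{close} implies $D^s\le CB^\kappa D^{s-\kappa}$. Thus $D\le CB$, and by
\eqref{chi2},
$$
\int F^q\,\d\mu\le CB^q\le C\big(T+T^{1+q/\alpha}\|g\|_{p,\ul}^p\big).
$$

The constant does not depend on $n$. By monotone convergence the same bound
holds with $F_{P_t}(x)$ in place of $F(t,x)$. Markov kernels contract total
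variation, so by the Chapman--Kolmogorov equation $\omega_r^{P_t}(x)$ does not
increase in $t$. Hence $F_{P_t}\ge F_{P_T}$ for $t\le T$, and
$$
\int F_{P_T}^q\,\chi_a\,\d x\le C\big(T^{-q/\alpha}+\|g\|^p_{p,\ul}\big).
$$
Taking the supremum over $a$ proves the lemma for $t=T\le1$. For $t>1$ we use
monotonicity once more. $\square$

\section{Proof of Theorem \ref{T1}}\label{S6}

\subsection{The weight}
A bound on $\nabla Pf$ alone does not produce a weight. For example, the
uniform law on $[x,x+1]$ has the singular derivative
$\delta_{x+1}-\delta_x$. The control of $F_P$ excludes this.

\begin{lemma}\label{L5}
Let $P$ be a Markov kernel on $\R^d$ with $F_P\in L^q_\ul$. Then there is a
Borel map $y\colon\R^d\times\R^d\to\R^d$ such that
$\int|y(x,w)|P(x,\d w)\le C(1+F_P(x))$ a.e., and for every $f\in B_b(\R^d)$
the weak gradient of $Pf$ is $\int f(w)y(x,w)P(x,\d w)$.
\end{lemma}

\begin{proof}
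Let $\lambda=\int P(x,\cdot)\chi_0(x)\d x$. For a Schwartz function $K$, the
measure $K*P(x)=\int K(x-w)P(w,\cdot)\d w$ is absolutely continuous with
respect to $\lambda$, and its total variation is at most $\|K\|_{L^1}$. Thus
$K*P$ is a bounded smooth map from $\R^d$ to $L^1(\lambda)$. Consider
$$
h_k=\varphi_{2^{-k}}*P=\varphi*P+\sum_{r\ge2^{-k}}\psi_r*P .
$$
Since $\hat\psi$ vanishes near $0$, we can write
$\psi=\sum_i\tilde\psi^i*\partial_i\psi$ with Schwartz functions
$\tilde\psi^i$. Therefore
$$
\|\psi_r*P\|_{L^1(\lambda)}\le C\,\Xi_r*\omega_r^P,\qquad
\|\nabla(\psi_r*P)\|_{L^1(\lambda)}\le Cr^{-1}\omega_r^P .
$$
By \eqref{Oru}, $\sum_rr^{-1}\omega_r^P\le CF_P$, and in particular
$\|\omega_r^P\|_{1,\ul}\le Cr\|F_P\|_{1,\ul}$. So $h_k$ and $\nabla h_k$
converge in $L^1(O\times\R^d,\d x\otimes\lambda)$ for every ball $O$. Let
$h(x,w)$ and $h'(x,w)$ be Borel versions of the limits. Then
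$\int|h'(x,w)|\lambda(\d w)\le C(1+F_P(x))$ a.e.

As $\varphi_{2^{-k}}*Pf_i\to Pf_i$ in $L^1_\loc$ for each $i$, we have
$P(x,\d w)=h(x,w)\lambda(\d w)$ for almost all $x$. In particular $h\ge0$ a.e.
For $\phi\in C_c^\infty$, the identity
$\int h\nabla\phi\,\d x=-\int h'\phi\,\d x$ holds in $L^1(\lambda)$. It shows
that $\nabla Pf=\int fh'\,\d\lambda$ weakly for all $f\in B_b(\R^d)$. Applied
to a countable dense family of $\phi$, it also shows that for $\lambda$-almost
all $w$ the function $h(\cdot,w)$ is in $W^{1,1}_\loc$ with gradient
$h'(\cdot,w)$. The gradient of a Sobolev function vanishes a.e.\ on its zero
set. Hence $h'=0$ a.e.\ on $\{h=0\}$, and we can take $y=1_{\{h>0\}}h'/h$.
\end{proof}

\subsection{The family of solutions}
We return to non-smooth coefficients. Let $b_n=\eta_{1/n}*b$ and
$\sigma^n=\eta_{1/n}*\sigma$. They belong to $C_b^\infty$. For large $n$ they
satisfy (ii) and (iii) with $2\Lambda$, $\ell$ and $\eta_{1/n}*g$, and
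$\|\eta_{1/n}*g\|_{p,\ul}\le\|g\|_{p,\ul}$. Let $\mathcal L_n$ and $P_t^n$ be
the corresponding generator and semigroup. Lemma \ref{L3} holds for $P_t^n$
uniformly in $n$.

In case (b) we also have
\begin{equation}\label{compr}
\int P_t^nf\,\d x\le\e^{(c_1+C)t}\int f\,\d x,\qquad f\ge0 .
\end{equation}
To see this, let $R\ge1$ and define $\chi^R$ by \eqref{chi} with
$\langle\cdot/R\rangle$ in place of $\langle\cdot-a\rangle$. Then
\eqref{chi1}, and so \eqref{acc0}, hold uniformly in $R$, while
$|\nabla\chi^R|\le C\chi^R/R$. For $0\le f\in C_c^\infty$ we obtain
$$
\frac{\d}{\d t}\int\chi^RP_t^nf\,\d x\le
\big(c_1+C+C\|b_n\|_\infty/R\big)\int\chi^RP_t^nf\,\d x .
$$
Since $\chi^R\uparrow2$ as $R\to\infty$, Gronwall's lemma gives \eqref{compr}.

Let $\nu$ be the probability density proportional to $\chi_0$. It is bounded,
continuous and positive. Let $X^n$ solve the mollified equation with initial
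density $\nu$. In case (b), by \eqref{compr}, the densities of $X^n(t)$ are
bounded uniformly in $n$ and $t\le T$. So in both cases
$$
\sup_n\E\int_0^T|b_n(X^n(t))|^p\,\d t<\infty .
$$
The $\sigma^n$ are uniformly bounded, and hence $(X^n)$ satisfies Aldous'
tightness criterion. A subsequence converges in law to a measure $\P$ without
fixed times of discontinuity, so its finite-dimensional distributions converge
as well. In case (b) the marginals of $\P$ obey the same density bound.

Let $f\in C_c^\infty$. The non-local part of $\mathcal L_nf$ converges
uniformly to the bounded continuous function $\mathcal A_0f$. Moreover,
$b_n\cdot\nabla f\to b\cdot\nabla f$, uniformly in case (a) and in $L^1$ in
case (b). In the latter case the density bound lets us replace these functions
by a fixed element of $C_c$, with an error which is small in mean uniformly
for large $n$. Therefore $f(X(t))-\int_0^t\mathcal Lf(X(v))\d v$ is a
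$\P$-martingale. Let $(\P_x)$ be the conditional distributions of $\P$ given
$X(0)=x$. Using a countable dense family of test functions, we see that
$(\P_x)$ is a family of solutions.

Along the subsequence, $(X^n(0),X^n(t))$ converges in law. Hence
\begin{equation}\label{weak}
\int\phi\,P_t^nf\,\d x\to\int\phi\,P_tf\,\d x,\qquad f\in C_b,
\end{equation}
first for $\phi\in C_c$ and then for all $\phi\in L^1$. In case (b) this
carries \eqref{compr} over to $P_t$, so the family is regular. Taking
$\phi=\Psi_r(x-\cdot)$ in \eqref{weak} we get
$\omega_r^{P_t}(x)\le\liminf_n\omega_r^{P_t^n}(x)$ for every $x$. By Fatou's
lemma the estimate of Lemma \ref{L3} holds for $P_t$. Lemma \ref{L5} now gives
\eqref{BEL} and \eqref{main}. $\square$

\section{A uniqueness result}\label{S7}

We prove Theorem \ref{T2}, keeping the notation of Section \ref{S6}. Let
$(\P_x)$ be any regular family of solutions, $(P_t)$ its transition operators,
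and $\P=\int\P_x\nu(x)\d x$. Under $\P$ the densities of $X(t)$ are bounded,
locally uniformly in $t$. Fix $f\in C_c^\infty$, $0\le t_0<t_1$ and
$\varepsilon\in(0,1)$. For $t\in[t_0,t_1]$ set
$$
v_n(t)=P^n_{t_1+\varepsilon-t}f,\qquad
e_n=(\partial_t+\mathcal L)v_n=(\mathcal L-\mathcal L_n)v_n .
$$
By Lemmas \ref{L3} and \ref{L5}, $\|\nabla v_n(t)\|_{q,\ul}$ is bounded
uniformly in $n$ and $t$.

We claim that $e_n\to0$ in $L^1([t_0,t_1]\times B(0,R))$ for every $R$. For
the drift term this follows from $b_n\to b$ in $L^{q/(q-1)}_\loc$. The other
terms occur only for non-constant $\sigma$. The compensating drifts then
converge uniformly, and
$$
|v_n(x+z\sigma_j(x))-v_n(x+z\sigma_j^n(x))|\le C|z|\,\|\sigma-\sigma^n\|_\infty
\int_0^1|\nabla v_n(\Gamma_\tau(x))|\,\d\tau,
$$
where $\Gamma_\tau(x)=x+z(\tau\sigma_j+(1-\tau)\sigma_j^n)(x)$. These maps are
uniformly bi-Lipschitz, and $\int|z|m_j(\d z)<\infty$. The claim follows.

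Apply It\^o's formula to $v_n(t,X(t))$, stopped when $X$ leaves $B(0,R)$. With
$(\mathcal F_t)$ the canonical filtration, we obtain
\begin{multline*}
\E\big|\E\big(P_\varepsilon^nf(X(t_1))\,|\,\mathcal F_{t_0}\big)
-v_n(t_0,X(t_0))\big|\\
\le C\|e_n\|_{L^1([t_0,t_1]\times B(0,R))}
+2\|f\|_\infty\P\Big(\sup_{t\le t_1}|X(t)|\ge R\Big).
\end{multline*}
Here $C$ depends on the density bound, but not on $n$ or $R$. So the left-hand
side tends to $0$ as $n\to\infty$.

The functions $\mathcal L_nf$ are bounded in $L^1+L^\infty$. By \eqref{compr},
$$
P^n_{t+\varepsilon}f-P_t^nf=\int_t^{t+\varepsilon}P_v^n\mathcal L_nf\,\d v
$$
is $O(\varepsilon)$ in that space, uniformly in $n$ and $t\le t_1$. Using the
density bound and letting $\varepsilon\to0$, we conclude that
\begin{equation}\label{markov}
P^n_{t_1-t_0}f(X(t_0))\to\E\big(f(X(t_1))\,|\,\mathcal F_{t_0}\big)
\quad\text{in }L^1(\P).
\end{equation}
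For $t_0=0$ this says that $P_t^nf\to P_tf$ in $L^1(\nu\,\d x)$. Hence, up to
null sets, $P_t$ does not depend on the regular family. The law of $X(t_0)$ is
absolutely continuous, so the limit in \eqref{markov} equals
$P_{t_1-t_0}f(X(t_0))$. Thus $X$ is a Markov process under $\P$, with initial
density $\nu$ and kernels $P_t$. This determines $\P$, and with it $\P_x$ for
almost all $x$. It also gives the semigroup property almost everywhere.
Finally, $P_t$ is well defined on $L^\infty(\R^d)$ because the family is
regular. $\square$

\section{Sharpness in the cylindrical $\alpha$-stable case}\label{S8}

We prove Theorem \ref{T3} by placing the singularity of \cite{TTW} on a subset
$\Sigma$ of the hyperplane $\{x_1=0\}$ of a suitable codimension $k>q$.

If $q<1$, let $\Sigma=\{x_1=0\}$ and $k=1$. If $1\le q<d$, choose a real
number $k\in(q,\min(\bar q,d))$ and let $\Sigma=\{0\}\times\mathcal C^{d-1}$,
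where $\mathcal C$ is a self-similar Cantor set of dimension $(d-k)/(d-1)$. In
the second case $\Sigma$ contains at least $c\varepsilon^{k-d}$ points at
mutual distances at least $2\varepsilon$, for all small $\varepsilon$. Put
$D=\min(1,\dist(\cdot,\Sigma))$. In both cases, for $\varepsilon<1$ the set
$\{D\le\varepsilon\}$ meets each unit ball in measure at most
$C\varepsilon^k$.

Since $(\beta-1+\alpha)p=q<k$, we can choose $\gamma\in(0,1-\alpha)$ with
$(\beta-\gamma)p<k$. Define $b=(b_1,0,\dots,0)$ by $b_1=0$ on $\Sigma$ and
$$
b_1(x)={\rm sgn}(x_1)\min(|x_1|,1)\,D(x)^{\gamma-1},\qquad x\notin\Sigma .
$$
Then $|b|\le D^\gamma\le1$, $b$ is continuous, and
$|\nabla b|\le2D^{\gamma-1}$ a.e.\ off $\Sigma$. The functions
$x_1\mapsto x_1(x_1^2+a^2)^{(\gamma-1)/2}$ are increasing, so $b_1$ is
non-decreasing in $x_1$. Hence $\dv b\ge0$.

Let $0<D(x)\le D(y)$. If $|x-y|\le D(y)/2$, then
$|b(x)-b(y)|\le C|x-y|D(y)^{\gamma-1}$. Otherwise we use
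$|b(x)-b(y)|\le2D(y)^\gamma$. Either way,
$|b(x)-b(y)|\le C|x-y|^\beta D(y)^{\gamma-\beta}$. So (iii) holds with
$g=CD^{\gamma-\beta}$, which is in $L^p_\ul$ by the choice of $\gamma$.

Fix $\theta$ with $1/(1-\gamma)<\theta<1/\alpha$. By scaling,
$$
\P\Big(\sup_{t\le2^{-i}}|Z(t)|>2^{-(i+1)\theta}\Big)\le C2^{-i(1-\alpha\theta)},
$$
which is summable in $i$. We can therefore choose $t_0\le1/4$ so that the
event
$$
\Omega_0=\{|Z(t)|\le t^\theta\text{ for all }t\le t_0\}
$$
has probability at least $3/4$, and so that
\begin{equation}\label{t0}
\big((1-\gamma)t/6\big)^{1/(1-\gamma)}>2t^\theta,\qquad0<t\le t_0 .
\end{equation}

Let $X$ be any weak solution starting from a point $x$ with $0<x_1\le1/4$ and
$D(x)\le2x_1$. The process $W=X_1-Z_1=x_1+\int_0^\cdot b_1(X(t))\d t$ is
continuous, and $W\le1/2$ on $[0,t_0]$. Work on $\Omega_0$, for $t\le t_0$ and
up to the first time when $W(t)=2t^\theta$. There $W/2\le X_1\le1$, so $W$
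increases, and
$$
D(X)\le2x_1+(W-x_1)+|Z|\le3W .
$$
It follows that $W'\ge(W/2)(3W)^{\gamma-1}\ge W^\gamma/6$, and so
$W(t)\ge((1-\gamma)t/6)^{1/(1-\gamma)}$. By \eqref{t0} the equality
$W(t)=2t^\theta$ cannot occur for $t\le t_0$. Hence $X_1>0$ on $[0,t_0]$ on
the event $\Omega_0$. The case $x_1<0$ is symmetric.

Let $u=P_t1_{\{x_1>0\}}$, $0<t\le t_0$. We have shown that, for almost all $x$
with $|x_1|\le1/4$ and $D(x)\le2|x_1|$,
\begin{equation}\label{gap}
u(x)\ge3/4\ \text{ if }x_1>0,\qquad u(x)\le1/4\ \text{ if }x_1<0 .
\end{equation}
If $q<1$, then $u$ jumps across $\{x_1=0\}$, so $u\notin W^{1,1}_\loc$.

Let $q\ge1$, and suppose that $u\in W^{1,\bar q}_\loc$. For $w\in\Sigma$ and
$\varepsilon\le1/4$, \eqref{gap} applies on the two cones
$\{\pm x_1\ge|x-w|/2\}\cap B(w,\varepsilon)$. Each has measure at least
$c\varepsilon^d$. By Poincar\'e's inequality,
$$
\int_{B(w,\varepsilon)}|\nabla u|^{\bar q}\,\d x\ge c\varepsilon^{d-\bar q}.
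$$
Summing over $c\varepsilon^{k-d}$ disjoint balls, we find that the integral of
$|\nabla u|^{\bar q}$ over a fixed bounded set is at least
$c\varepsilon^{k-\bar q}$. This tends to infinity as $\varepsilon\to0$, a
contradiction. $\square$

\begin{remark}
{\rm For $1<q<d$ this drift satisfies the assumptions of Theorems \ref{T1} and
\ref{T2}. By \eqref{gap}, $P_t1_{\{x_1>0\}}$ has no continuous version for
$t\le t_0$. So here the gradient formula holds although the strong Feller
property fails. In particular, ``almost all $x$'' in Theorem \ref{T1} cannot
be replaced by ``all $x$''.}
\end{remark}

\end{document}
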